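\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\YY}{\mathbb Y}
\newcommand{\LL}{\mathbb L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\gate}{\mathfrak g}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of property (QT) for 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han, Nguyen and Yang showed that the fundamental group of a compact, connected, orientable 3-manifold acts on a finite product of quasi-trees with undistorted orbits exactly when no summand of the manifold is modelled on Nil or Sol. We give a short proof. A single construction covers hyperbolic, Seifert fibered, graph and mixed manifolds. It needs only geometrization, residual finiteness, and the quasi-tree of spaces of Bestvina, Bromberg and Fujiwara, which we apply to round balls in place of the usual axes.
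\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
A connected graph is a \emph{quasi-tree} if it is quasi-isometric to a tree. Bestvina, Bromberg and Fujiwara \cite{BBF21} introduced \emph{property (QT)} for finitely generated groups. It asks for an isometric action on a finite product of quasi-trees whose orbit maps are quasi-isometric embeddings. As in \cite{HNY25}, products carry the $L^2$-metric. Examples include Coxeter groups \cite{DJ99}, mapping class groups and residually finite hyperbolic groups \cite{BBF21}. The standard source of actions on quasi-trees is the construction of \cite{BBF15}, which assembles a family of spaces with suitable mutual projections into one tree-like space.

\subsection{Property (QT) of 3-manifold groups}
Cutting a compact, connected, orientable 3-manifold $M$ along spheres and discs, and capping off the spheres, leaves irreducible manifolds with incompressible boundary. We call them the \emph{summands} of $M$. Geometric structures are understood to have finite volume, so Nil and Sol manifolds are closed. The purpose of this paper is to give a new proof of the following theorem.

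\begin{thm}[Han--Nguyen--Yang \cite{HNY25}]\label{thm:main}
For a compact, connected, orientable 3-manifold $M$, the following are equivalent.
\begin{enumerate}
\item The group $\pi_1(M)$ has property (QT).
\item None of the summands of $M$ is modelled on Nil or on Sol.
\end{enumerate}
\end{thm}

The implication (1)$\Rightarrow$(2) comes from distorted cyclic subgroups. Doubling and an observation about free products reduce the converse to the next statement.

\begin{thm}\label{thm:closed}
Let $N$ be a closed, connected, orientable, irreducible 3-manifold modelled neither on Nil nor on Sol. Then a finite index subgroup of $\pi_1(N)$ acts on finitely many quasi-trees so that the diagonal action on their product has quasi-isometrically embedded orbits.
\end{thm}

\subsection{Balls and quasi-lines}
Each geometric piece of the universal cover of $N$ lies over a copy of $\HH^2$ or $\HH^3$ with horoballs removed. We glue these hyperbolic spaces to each other at their cusp points. Two points of the universal cover then determine a geodesic $\gamma$ in the glued space, and their distance is bounded by two quantities.

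The first is the length of $\gamma$ outside the horoballs, which we measure with balls. Disjoint balls satisfy the projection axioms of \cite{BBF15} with a constant that does not depend on their radius. So we may choose the radius larger than the threshold below which the resulting quasi-tree ignores distances. Every ball that $\gamma$ crosses near its center is then counted. Residual finiteness sorts the balls into finitely many disjoint families.

The second is the distance travelled along JSJ planes and Seifert fibers, which we measure with two families of quasi-lines. The threshold loses a bounded amount on each quasi-line involved, and the balls already counted make up for this loss.

The projection axioms hold for the same reason in all these families. Each space is attached to a convex set, these sets are disjoint, and a geodesic that misses one of them has bounded projection to the corresponding space.

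\subsection{Relation to earlier work}
The proof in \cite{HNY25} goes class by class. Hyperbolic manifolds are handled by the theorems of Agol and Wise. Graph manifolds go through Croke--Kleiner admissible groups and omnipotence, extending \cite{NY20}, with an adaptation for those that are not nonpositively curved. Mixed manifolds need a combination theorem for relatively hyperbolic groups and separability of their peripheral subgroups. The graph manifold case also follows from the hierarchically hyperbolic structures of \cite{HRSS25} together with \cite{HP22}. Tao \cite{Tao26} unified these results by a criterion for relatively hierarchically hyperbolic groups.

In \cite{BBF21,HNY25,Tao26}, negatively curved directions are measured by axes of loxodromic elements. This calls for a supply of axes, control of their overlaps, separability of their stabilizers and, outside hyperbolic groups, a ``thick'' distance formula. Balls remove these steps. We also need no cubulation, no relative or hierarchical hyperbolicity, and no nonpositively curved metric on $N$. On the other hand, we do not recover the results of \cite{HNY25,Tao26} on groups other than 3-manifold groups.

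Several of our ingredients are borrowed. From \cite{BBF21} we take the plan of fixing the threshold first and passing to a finite index subgroup last, and the commutator trick in Lemma~\ref{lem:color}. The quasi-lines of Seifert pieces are those of \cite{HRSS25}; we obtain them by integrating a form along geodesics, as in \cite{BG88}. Their arrangement in two projection systems is due to \cite{HNY25}, and has a forerunner in \cite{HS13}. Peripheral flats were fed into the construction of \cite{BBF15} in \cite{MS13}. The points $q_j$ in Section~\ref{sec:distance} are modelled on the corners of the special paths of \cite{NY20}. Balls are used for a related purpose, to define walls, in \cite{PSZ25}. What is new here, as far as we know, is the use of balls as the spaces of a projection system, and the uniform treatment of all pieces in the glued space.

\subsection*{Overview}
Section~\ref{sec:prelim} states the results we quote and fixes notation. Section~\ref{sec:glue} builds the glued space and gives a criterion for the projection axioms. Section~\ref{sec:systems} applies it to balls and to quasi-lines, and Section~\ref{sec:distance} bounds the distance in the universal cover. Theorem~\ref{thm:closed} is proved in Section~\ref{sec:proof} and Theorem~\ref{thm:main} in Section~\ref{sec:applications}.

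\section{Preliminary}\label{sec:prelim}
This section collects elementary facts on property (QT), the theorem of Bestvina--Bromberg--Fujiwara, and the geometric decomposition.

We write $A\lesssim B$ if $A\le CB$ for a constant $C$ that depends only on the group or manifold and on choices fixed once and for all. We put $[t]_K=t$ if $t\ge K$ and $[t]_K=0$ otherwise.

\subsection{Property (QT)}
A geodesic space quasi-isometric to a tree can be equivariantly replaced by a quasi-tree: take its points as vertices and join those at distance at most $1$. We do this without comment.

Following \cite{Tao26}, a finitely generated group $G$ has \emph{property} (QT$_0$) if it acts on quasi-trees $Q_1,\dots,Q_n$ with basepoints $o_i$ so that word length satisfies
\[
|g|\lesssim 1+\sum_i d_{Q_i}(o_i,go_i)\qquad(g\in G).
\]
Orbit maps are always Lipschitz, so Theorem~\ref{thm:closed} says that $\pi_1(N)$ virtually has (QT$_0$). The property clearly passes to undistorted finitely generated subgroups.

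\begin{lem}\label{lem:closure}
A group that virtually has \textup{(QT$_0$)} has \textup{(QT)}. The class of groups that virtually have \textup{(QT$_0$)} contains the finitely generated virtually abelian groups and is closed under retracts and finite free products.
\end{lem}

\begin{proof}
Let a finite index subgroup $G'\le G$ act on $Q=\prod Q_i$ as above. Then $G$ acts on the space of $G'$-equivariant maps $G\to Q$, which is a product of $[G:G']$ copies of $Q$ (see \cite[Section~2.2]{BBF21}). Evaluation at $1$ is Lipschitz and $G'$-equivariant. Hence the orbits of $G'$, and so of $G$, are quasi-isometrically embedded.

The group $\Z^n$ acts on $n$ lines, and retracts are undistorted. Now let $G=G_1*\dots*G_m$, where $G_j$ has a finite index normal subgroup $G_j'$ with (QT$_0$). By the Kurosh theorem, the kernel of $G\to\prod G_j/G_j'$ is a free product of finitely many conjugates of the $G_j'$ and copies of $\Z$. So we may assume that each $G_j$ has (QT$_0$). Adding points as quasi-trees, we may also assume that each $G_j$ uses the same number $n\ge1$ of quasi-trees $(Q_{j,i},o_{j,i})$.

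Fix $i$. Take the disjoint union of the set $G$ and the induced spaces $G\times_{G_j}Q_{j,i}$, and join each $g\in G$ to each of the points $[g,o_{j,i}]$ by an edge. This is a Bass--Serre tree of $G$ with vertices blown up to copies of the $Q_{j,i}$, so it is a quasi-tree. The distance in it from $1$ to $g$ is the sum of $2+d(o_{j,i},ao_{j,i})$ over the syllables $a\in G_j$ of $g$. Summing over $i$ gives (QT$_0$).
\end{proof}

The next lemma and its proof are from \cite[Section~2]{HNY25}.

\begin{lem}\label{lem:undistorted}
Infinite cyclic subgroups of a group with property \textup{(QT)} are undistorted.
\end{lem}

\begin{proof}
Write the product as $\R^k\times Q_1\times\dots\times Q_n$, where no graph $Q_i$ is isometric to a line or a point. By the de Rham theorem for finite-dimensional geodesic spaces \cite[Corollary~1.3]{FL08}, the isometries that act factor by factor have finite index in its isometry group. So an element of infinite order has a power $h$ acting factor by factor, and $h$ has unbounded orbits in some factor. An isometry with unbounded orbits has positive stable translation length, both on $\R^k$ and on a quasi-tree \cite[Section~3.2]{Man06}. Hence $m\lesssim|h^m|$ for $m\ge 1$.
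\end{proof}

\subsection{Projection axioms}
Let $\YY$ be a family of geodesic spaces, with a nonempty subset $\pi_Y(W)\subset Y$ for all distinct $Y,W\in\YY$. Put $d_Y(U,W)=\diam(\pi_Y(U)\cup\pi_Y(W))$. The \emph{projection axioms} with constant $\xi$ are as follows, for distinct $U,Y,W$.
\begin{itemize}
\item[(P0)] $\diam\pi_Y(W)\le\xi$.
\item[(P1)] If $d_Y(U,W)>\xi$, then $d_U(Y,W)\le\xi$.
\item[(P2)] Given $U$ and $W$, only finitely many $Y$ have $d_Y(U,W)>\xi$.
\end{itemize}

\begin{thm}[\cite{BBF15,BBFS19}]\label{thm:BBF}
For each $\xi>0$ there is $K(\xi)>0$ with the following property. Suppose that $\YY$ satisfies the projection axioms with constant $\xi$, and that its members are quasi-isometric to trees with uniform constants. Let a group permute the members isometrically, commuting with the projections. Then the group acts on a quasi-tree $Q$, which receives an equivariant map from $\bigsqcup_{Y\in\YY} Y$, and
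\[
\sum_{Y\ne U,W}[d_Y(U,W)]_{K(\xi)}\le 8\,d_Q(u,w)\qquad(u\in U,\ w\in W).
\]
\end{thm}

See \cite[Theorem~4.14]{BBF15} and \cite[Theorems~4.1 and~6.3]{BBFS19}, or the summary in \cite[Section~2.3]{BBF21}. There the inequality has $4$ in place of $8$, and the $d_Y$ are perturbed by at most $2\xi$; raising the threshold gives the form above. It will be important that $K(\xi)$ depends on $\xi$ alone.

\subsection{Geometric decomposition}\label{sub:decomp}
Until the end of Section~\ref{sec:proof}, $N$ is as in Theorem~\ref{thm:closed} and $G=\pi_1(N)$. Spherical and Euclidean manifolds have virtually abelian groups, so we exclude them.

By geometrization (see \cite[Chapter~1]{AFW15} and \cite{Sco83}), a possibly empty family of disjoint incompressible tori and Klein bottles cuts $N$ into pieces with finite volume structures modelled on $\HH^3$, $\HH^2\times\R$ or $\widetilde{SL_2(\R)}$. The last geometry is needed only if the family is empty. Pieces of the last two kinds are Seifert fibered over hyperbolic orbifolds. We take the family minimal, so that the fibers on the two sides of a surface are never parallel. We also use that $G$ is residually finite, which follows from \cite{Hem87} and geometrization.

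Let $X$ be the universal cover of $N$, with the distance $d$ of a Riemannian metric lifted from $N$. It is a union of pieces $X_v$ glued along planes $F_e$, indexed by the vertices and edges of a tree $T$. We call a vertex \emph{hyperbolic} or \emph{Seifert} according to its piece. Partition the vertices as $V_1\sqcup V_2$ so that each edge joins $V_1$ to $V_2$. Passing to a cover of degree at most two, we assume that $G$ preserves $V_1$ and $V_2$. Then no edge is inverted, so all the surfaces are tori. We identify each piece with its geometric structure, truncated deep in the cusps, and take the gluing maps to be affine.

This gives the following $G$-equivariant data for each vertex $v$.
\begin{itemize}
\item A hyperbolic space $H_v$, of dimension $3$ if $v$ is hyperbolic and $2$ if $v$ is Seifert. The stabilizer $G_v$ acts on it as a lattice, with trivial or infinite cyclic kernel respectively.
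\item Closed horoballs $B_{e,v}\subset H_v$, one for each edge $e$ at $v$, pairwise more than $2$ apart. The group $G_v$ acts cocompactly on the complement $H_v^0$ of their interiors.
\item A map $p_v\colon X_v\to H_v^0$, which is an identification if $v$ is hyperbolic and the projection along the fibers if $v$ is Seifert. It maps $F_e$ affinely onto the horosphere $\partial B_{e,v}$.
\end{itemize}
The inclusions $X_v\to X$ are uniformly Lipschitz for the geometric path metrics on the $X_v$.

For each edge $e=vw$, choose affine coordinates $(t_{e,v},t_{e,w})$ on $F_e$ so that
\begin{equation}\label{eq:coords}
\text{if $v$ is Seifert, then along its fibers $t_{e,v}$ is arc length and $t_{e,w}$ is constant,}
\end{equation}
and likewise with $v$ and $w$ exchanged. This is possible because fibers from opposite sides are not parallel. Since $G_e$ acts on $F_e$ by translations, we can make the differentials $dt_{e,v}$ equivariant under $G$. By \eqref{eq:coords}, the horosphere $\partial B_{e,v}$ has affine coordinates $(t_{e,v},t_{e,w})$ if $v$ is hyperbolic, and the single coordinate $t_{e,w}$ if $v$ is Seifert. There are finitely many orbits of edges, so these coordinates are uniformly bi-Lipschitz for the Euclidean metric of the horosphere.

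\section{Gluing hyperbolic spaces at their cusps}\label{sec:glue}
In this section we build the space in which all projections are defined, and reduce the projection axioms to a statement about its geodesics.

\subsection{The glued space}
Let $\hat H_v$ be $H_v$ together with the ideal centers of the horoballs $B_{e,v}$. For each edge $e=vw$, identify the centers of $B_{e,v}$ and $B_{e,w}$ to a single \emph{cusp point} $c_e$. Call the resulting $G$-space $\cH$. From now on $B_{e,v}$ includes $c_e$, counted as an interior point, and we put $B_e=B_{e,v}\cup B_{e,w}$.

Any two points $z,z'\in\cH$ are joined by a canonical arc $[z,z']$, which we call a \emph{geodesic}. Within one $\hat H_v$ it is the hyperbolic geodesic, with its endpoints. In general it is the concatenation of such geodesics through the cusp points of the edges that separate $z$ from $z'$. A subset of $\cH$ is \emph{convex} if it meets every geodesic in a closed subarc, possibly a point or empty. The sets $B_e$ and closed balls in the spaces $H_v$ are convex.

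Let $C$ be a closed ball in $H_v$ or a horoball $B_{e,v}$, and let $c$ be its center. The \emph{entry point} of $z\in\cH$ in $C$ is the first point of $[z,c]$ that lies in $C$. For $C=B_{e,v}$ we use this only when $z$ is on the $v$-side of $c_e$.

\begin{lem}\label{lem:shadow}
If $[z,z']$ misses the interior of $C$, then the entry points of $z$ and $z'$ are at distance at most $2$ in the path metric of $\partial C$.
\end{lem}

\begin{proof}
Collapse everything beyond each cusp point of $\hat H_v$ to that point. This does not change entry points, and it takes $[z,z']$ to a subarc or to a point. So we may assume that $z,z'\in\hat H_v$. By convexity, $[z,z']$ lies in a closed half-space that misses the interior of $C$.

If $C$ is the horoball of height at least $1$ in the upper half-space model, this half-space is a Euclidean half-ball of radius at most $1$, and entry points are given by vertical projection. If $C$ is a ball of radius $r$, the half-space is seen from $c$ in a cone of half-angle $\alpha$ with $\tan\alpha\le1/\sinh r$. This cone meets $\partial C$ in a disc of radius $\alpha\sinh r\le1$.
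\end{proof}

\subsection{A criterion for the projection axioms}
Fix a point $o$ in the interior of a piece of $X$, and let $\Omega=Go$. For $x\in\Omega\cap X_v$ write $\bar x=p_v(x)\in\cH$. This point lies in no $B_e$.

\begin{defn}\label{def:system}
A \emph{separated system} with constant $\xi$ for a subgroup $G'\le G$ consists of the following $G'$-equivariant data.
\begin{enumerate}
\item A family $\YY$ of geodesic spaces, quasi-isometric to trees with uniform constants.
\item Pairwise disjoint nonempty convex sets $S_Y\subset\cH$ for $Y\in\YY$, called \emph{supports}, such that each geodesic meets only finitely many of them.
\item Nonempty sets $\pi_Y(z)\subset Y$ for $z\in\cH\setminus S_Y$, such that
\begin{equation}\label{eq:bgi}
\diam(\pi_Y(z)\cup\pi_Y(z'))\le\xi\quad\text{whenever $[z,z']$ misses $S_Y$.}
\end{equation}
\item A point $\pi_Y(x)\in Y$ for each $x\in\Omega$ with $\bar x\in S_Y$.
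\end{enumerate}
For the other $x\in\Omega$ we put $\pi_Y(x)=\pi_Y(\bar x)$. For $x,y\in\Omega$ we write $d_Y(x,y)=\diam(\pi_Y(x)\cup\pi_Y(y))$.
\end{defn}

\begin{prop}\label{prop:criterion}
Given such a system, $G'$ acts on a quasi-tree $Q$ with a basepoint $o_Q$ so that
\[
\sum_{Y\in\YY}[d_Y(o,go)]_{K(3\xi)}\le 8\,d_Q(o_Q,go_Q)\qquad(g\in G').
\]
\end{prop}

\begin{proof}
Enlarge the family by adding each $x\in\Omega$ as a one-point space, with $S_x=\{\bar x\}$. Projections to these spaces are constant, and projections from them are already defined. For distinct $Y,W\in\YY$ let $\pi_Y(W)=\bigcup_{z\in S_W}\pi_Y(z)$. This has diameter at most $\xi$ by \eqref{eq:bgi}, since $S_W$ is convex and misses $S_Y$. So (P0) holds. Using \eqref{eq:bgi} again, for $Y\in\YY$ and other members $U,W$ of the enlarged family we get:
\begin{equation}\label{eq:miss}
\text{if some geodesic from $S_U$ to $S_W$ misses $S_Y$, then $d_Y(U,W)\le3\xi$.}
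\end{equation}
A geodesic meets finitely many supports, so (P2) holds with constant $3\xi$.

For (P1), suppose that $d_Y(U,W)>3\xi$. Then $Y\in\YY$, and we may assume that $U\in\YY$, since otherwise $d_U$ vanishes. Follow a geodesic from $S_W$ to $S_Y$, and stop at its first point in $S_U\cup S_Y$. The resulting arc meets only one of these two sets. By \eqref{eq:miss} it cannot miss $S_Y$. So it ends in $S_Y$ and misses $S_U$, and \eqref{eq:miss} gives $d_U(Y,W)\le3\xi$.

Now apply Theorem~\ref{thm:BBF} to the one-point spaces $o$ and $go$.
\end{proof}

\section{Projection systems of balls and of quasi-lines}\label{sec:systems}
We now construct the separated systems. One remark serves for all of them. A geodesic of $\cH$ visits finitely many $H_v$, and in each it is compact apart from at most two rays running into horoballs $B_{e,v}$ towards their centers. So it meets finitely many $B_e$, and only a compact part of it lies within a given distance of the sets $H^0_v$. This gives the finiteness required in Definition~\ref{def:system}(2).

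\subsection{Balls}
Choose a union $\cN$ of finitely many $G$-orbits in $\bigsqcup_v H_v^0$ such that every point of every $H_v^0$ is within distance $1$ of $\cN$. For $x,y\in\Omega$, let
\[
n(x,y)=\#\{c\in\cN : \text{$c$ is within distance $1$ of $[\bar x,\bar y]$}\}.
\]
Put $r=K(6)+5$. For $c\in\cN\cap H_v$, let $D_c\subset H_v$ be the closed ball of radius $r$ about $c$.

\begin{lem}\label{lem:color}
There is a finite index subgroup $G'\le G$ such that $D_c\cap D_{c'}=\varnothing$ whenever $c$ and $c'$ are distinct points of $\cN$ in the same $G'$-orbit.
\end{lem}

\begin{proof}
We will take $G'$ normal, so it suffices to consider one $c$ from each $G$-orbit. Say $c\in H_v$, and let $Z_v$ be the kernel of the action of $G_v$ on $H_v$. The elements $g\in G$ with $gc\ne c$ and $D_{gc}\cap D_c\ne\varnothing$ lie in $G_v$ and form finitely many cosets $gZ_v$.

The centralizer of $Z_v$ in $G_v$ has index at most $2$, so it acts on $H_v$ as a lattice. No nontrivial isometry of $H_v$ commutes with a lattice. Hence for each of these cosets there is $h\in G_v$ that centralizes $Z_v$ and has $[g,h]\ne1$. The commutator $[g,h]=ghg^{-1}h^{-1}$ depends only on the coset $gZ_v$, so a normal subgroup that meets the coset contains $[g,h]$. By residual finiteness, some finite index normal subgroup $G'$ avoids these finitely many commutators.
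\end{proof}

\begin{prop}\label{prop:balls}
The group $G'$ acts on finitely many quasi-trees $Q_i$ with basepoints $o_i$ so that
\[
n(o,go)\lesssim 1+\sum_i d_{Q_i}(o_i,go_i)\qquad(g\in G').
\]
\end{prop}

\begin{proof}
Let each ball $D_c$ be its own support. Project $z\in\cH$ to its entry point in $D_c$, and $x\in\Omega$ to the entry point of $\bar x$. By Lemmas~\ref{lem:shadow} and~\ref{lem:color}, each of the finitely many $G'$-orbits of balls is a separated system with constant $2$. Let the $Q_i$ be the quasi-trees given by Proposition~\ref{prop:criterion}.

Let $y=go$, and let $c\in\cN$ be within distance $1$ of $[\bar o,\bar y]$. A fixed finite number of the balls contain $\bar o$, and we discard them. So $[\bar o,\bar y]$ enters $D_c$ from outside and meets it in a segment $[a,b]$ of length at least $r-1$. By Lemma~\ref{lem:shadow} applied to $[\bar o,a]$, the projection of $o$ is within $2$ of $a$. In the same way the projection of $y$ is within $2$ of $b$, and it equals $b$ if $\bar y\in D_c$. Thus $d_{D_c}(o,y)\ge r-5=K(6)$, and $D_c$ contributes at least $K(6)$ to one of the sums in Proposition~\ref{prop:criterion}.
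\end{proof}

\subsection{Quasi-lines}
We first extend the coordinates $t_{e,w}$, coarsely, over a Seifert piece $X_w$.

\begin{lem}\label{lem:tau}
There are a constant $C$ and continuous antisymmetric functions $\tau\colon X_w\times X_w\to\R$, one for each Seifert vertex $w$, such that $|\tau|$ is $G$-invariant and
\begin{enumerate}
\item $|\tau(a,b)+\tau(b,b')-\tau(a,b')|\le C$ for all $a,b,b'\in X_w$;
\item for each $a\in X_w$, the function $\tau(a,\cdot)$ is an arc length parameter on every fiber;
\item $|\tau(a,b)|=|t_{e,w}(a)-t_{e,w}(b)|$ for each edge $e$ at $w$ and all $a,b\in F_e$.
\end{enumerate}
\end{lem}

\begin{proof}
The piece $X_w$ lies in the model space $\HH^2\times\R$ or $\widetilde{SL_2(\R)}$, a line bundle over $H_w$. Let $\theta_0$ be a $1$-form on the model space that measures arc length on the fibers and vanishes orthogonally to them. It is preserved by $G_w$ up to sign, and $d\theta_0$ is the pull-back of a constant multiple of the area form.

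For an edge $e$ at $w$, take upper half-plane coordinates $(u,s)$ on $H_w$ with $B_{e,w}=\{s\ge1\}$. By \eqref{eq:coords}, one of the forms $\pm dt_{e,w}$ equals $\theta_0+\lambda_e\,du$ on $F_e$, for a constant $\lambda_e$. Fix a smooth function $\chi$ with $\chi(s)=0$ for $s\le1/2$ and $\chi(s)=1$ for $s\ge1$. Let $\theta$ be obtained by adding to $\theta_0$ the forms $\lambda_e\chi(s)\,du$ for all edges $e$ at $w$; these have disjoint supports. Then $\theta$ is preserved by $G_w$ up to sign, and $d\theta$ is the pull-back of $\kappa$ times the area form, for a bounded function $\kappa$ on $H_w$.

Define $\tau(a,b)$ as the integral of $\theta$ along any path from $a$ to $b$ lying over the geodesic $[p_w(a),p_w(b)]$. The path does not matter, because $\theta$ is closed on the strip over this geodesic. Property (2) is immediate. Stokes' theorem gives (1) with $C=\pi\sup|\kappa|$, since geodesic triangles have area at most $\pi$. Over the convex set $B_{e,w}$ the form $\theta$ is exact, and it restricts to $\pm dt_{e,w}$ on $F_e$, which gives (3). Carry this out for one $w$ in each orbit and translate by $G$.
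\end{proof}

For a Seifert vertex $w$, let $L_w$ be the graph with vertex set $X_w$ in which $a$ and $b$ are adjacent when $|\tau(a,b)|\le C+1$ (compare \cite[Lemma~4.15]{ABO19}). For fixed $a$, the function $\tau(a,\cdot)$ maps $X_w$ onto $\R$. Its values at adjacent vertices differ by at most $2C+1$, and vertices at which its values differ by at most $1$ are adjacent. So it is a quasi-isometry $L_w\to\R$ with uniform constants, and
\[
|\tau(a,b)|\lesssim d_{L_w}(a,b)\lesssim1+|\tau(a,b)|.
\]

\begin{lem}\label{lem:lift}
Let $w$ be Seifert and $a,b\in X_w$. If $p_w(a)$ and $p_w(b)$ are joined by a path of length $\ell$ in $H_w^0$, then $d(a,b)\lesssim1+\ell+d_{L_w}(a,b)$.
\end{lem}

\begin{proof}
Lift the path orthogonally to the fibers, from $a$ to a point $a'$ in the fiber of $b$. The lift has length $\ell$. By continuity and cocompactness, $|\tau|$ is bounded on pairs at distance at most $1$ in $X_w$. So $|\tau(a,a')|\lesssim1+\ell$ by Lemma~\ref{lem:tau}(1). The fiber segment from $a'$ to $b$ has length $|\tau(a',b)|\le|\tau(a,a')|+|\tau(a,b)|+C$.
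\end{proof}

For an edge $e$ with endpoint $w$, define $L(e,w)$ as follows. If $w$ is Seifert, $L(e,w)=L_w$. If $w$ is hyperbolic, $L(e,w)$ is the line of level sets of $t_{e,w}$ in $F_e$, with the metric given by $t_{e,w}$. In both cases points of $F_e$ give points of $L(e,w)$, and
\begin{equation}\label{eq:line}
|t_{e,w}(a)-t_{e,w}(b)|\lesssim d_{L(e,w)}(a,b)\lesssim1+|t_{e,w}(a)-t_{e,w}(b)|\qquad(a,b\in F_e).
\end{equation}
For $i=1,2$, let $\LL_i$ consist of the $L_w$ for Seifert $w\in V_i$ and the $L(e,w)$ for hyperbolic $w\in V_i$.

\subsection{Projection maps}
Let $e=vw$, and let $z\in\cH\setminus B_e$ be on the $v$-side of $c_e$. The \emph{gate} $\gate_e(z)\subset F_e$ is the preimage under $p_v$ of the entry point of $z$ in $B_{e,v}$. It is a point if $v$ is hyperbolic and a fiber of $X_v$ if $v$ is Seifert. In both cases $t_{e,w}$ is constant on it. For $x\in\Omega$ we write $\gate_e(x)=\gate_e(\bar x)$.

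We define supports and projections for $L\in\LL_1\cup\LL_2$ as follows.
\begin{itemize}
\item If $L=L(e,w)$ with $w$ hyperbolic, then $S_L=B_e$ and $\pi_L(z)=\gate_e(z)$.
\item If $L=L_w$, then $S_L=\hat H_w\cup\bigcup_{e\ni w}B_e$. A point $z\notin S_L$ lies beyond exactly one cusp point $c_e$ of $\hat H_w$, and we put $\pi_L(z)=\gate_e(z)$. For $x\in\Omega\cap X_w$ we put $\pi_L(x)=x$.
\end{itemize}

\begin{lem}\label{lem:lines}
Each of $\LL_1$ and $\LL_2$ is a separated system for $G$.
\end{lem}

\begin{proof}
The data are equivariant and the supports are convex. Each edge has exactly one endpoint in $V_i$, so each $B_e$ lies in exactly one support of $\LL_i$. Hence the supports of $\LL_i$ are disjoint.

Suppose that $[z,z']$ misses $S_L$. Then $\pi_L(z)$ and $\pi_L(z')$ are gates in the same plane $F_e$, taken from the same side, and $L=L(e,w)$ for an endpoint $w$ of $e$. This side is the $w$-side only if $w$ is hyperbolic, so $t_{e,w}$ is one of the coordinates of the horosphere on this side. The entry points are at most $2$ apart by Lemma~\ref{lem:shadow}. So $t_{e,w}$ varies by a uniformly bounded amount on the two gates, and \eqref{eq:line} gives \eqref{eq:bgi}.
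\end{proof}

\section{A distance estimate in the universal cover}\label{sec:distance}
This section shows that the balls and the quasi-lines together account for all distance in $X$.

\begin{prop}\label{prop:distance}
Let $x,y\in\Omega$ and $n=n(x,y)$. Let $\cL$ be the set of quasi-lines in $\LL_1\cup\LL_2$ whose supports meet $\gamma=[\bar x,\bar y]$. Then $\#\cL\le 2n+1$, and
\[
d(x,y)\lesssim n+\sum_{L\in\cL}d_L(x,y).
\]
\end{prop}

\begin{proof}
\emph{Counting.} We have $n\ge1$. The part of $\gamma$ in the sets $H_v^0$ is covered by $n$ unit balls, so its length is at most $2n$. If $\gamma$ meets $B_e$, then it meets one of the two horospheres of $B_e$, at a point within $1$ of $\cN$. No point of $\cN$ is within $1$ of two horoballs, so $\gamma$ meets at most $n$ of the sets $B_e$. Each of them lies in two supports, and the only other support that $\gamma$ can meet is that of $L_v$ with $x\in X_v$. Hence $\#\cL\le2n+1$.

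\emph{Break points.} Let $\gamma$ pass through $H_{v_0},c_{e_1},H_{v_1},\dots,c_{e_k},H_{v_k}$ in this order, so that $k\le n$. Put $q_0=x$ and $q_{k+1}=y$. For $1\le j\le k$, write $e=e_j$, $u=v_{j-1}$, $v=v_j$, and define $q_j\in F_e$ by its coordinates:
\begin{equation}\label{eq:q}
t_{e,v}(q_j)=t_{e,v}(\gate_e(x)),\qquad t_{e,u}(q_j)=t_{e,u}(\gate_e(y)).
\end{equation}
This makes sense because $\bar x$ is on the $u$-side of $c_e$ and $\bar y$ is on the $v$-side.

\emph{A path in the base.} Fix $j$ with $0\le j\le k$ and let $v=v_j$, so that $q_j,q_{j+1}\in X_v$. Join $p_v(q_j)$ to $p_v(q_{j+1})$ by the path $\sigma_j$ in $H_v^0$ that follows $\gamma\cap H_v^0$ and uses one Euclidean segment on the horosphere of each $B_{e,v}$ met by $\gamma$. We estimate the length of this segment.

\emph{Case 1: $e=vw$ is neither $e_j$ nor $e_{j+1}$.} Both $\bar x$ and $\bar y$ are on the $v$-side of $c_e$, and the segment joins the points where $\gamma$ enters and leaves $B_{e,v}$. By Lemma~\ref{lem:shadow}, these points are within $2$ of $p_v(\gate_e(x))$ and $p_v(\gate_e(y))$. The gates $\gate_e(x)$ and $\gate_e(y)$ are the projections of $x$ and $y$ to $L(e,w)$, and also to $L(e,v)$ if $v$ is hyperbolic. Using the coordinates of the horosphere and \eqref{eq:line}, the length of the segment is
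\[
\lesssim
\begin{cases}
1+d_{L(e,w)}(x,y)&\text{if $v$ is Seifert,}\\
1+d_{L(e,w)}(x,y)+d_{L(e,v)}(x,y)&\text{if $v$ is hyperbolic.}
\end{cases}
\]

\emph{Case 2: $e$ is $e_j$ or $e_{j+1}$.} By symmetry assume that $e=e_j=uv$. The segment joins $p_v(q_j)$ to the point where $\gamma$ leaves $B_{e,v}$, which is $p_v(\gate_e(y))$. By \eqref{eq:q}, these two points have the same coordinate $t_{e,u}$. If $v$ is Seifert, they coincide. If $v$ is hyperbolic, then by \eqref{eq:q} and \eqref{eq:line} the length of the segment is
\[
\lesssim|t_{e,v}(\gate_e(x))-t_{e,v}(\gate_e(y))|\lesssim d_{L(e,v)}(x,y).
\]

\emph{Lifting the path.} If $v$ is hyperbolic, then $d(q_j,q_{j+1})\lesssim\operatorname{length}(\sigma_j)$. Suppose that $v$ is Seifert. If $j=0$, then $\pi_{L_v}(x)=q_0$. If $j>0$, then $\pi_{L_v}(x)=\gate_{e_j}(x)$, which is within $1$ of $q_j$ in $L_v$ by \eqref{eq:q} and Lemma~\ref{lem:tau}(3). Likewise $\pi_{L_v}(y)$ is within $1$ of $q_{j+1}$. So Lemma~\ref{lem:lift} gives
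\[
d(q_j,q_{j+1})\lesssim1+\operatorname{length}(\sigma_j)+d_{L_v}(x,y).
\]

\emph{Summing over $j$.} The constant terms and the parts of the $\sigma_j$ on $\gamma$ contribute $\lesssim n$ in total. Every quasi-line that appeared above belongs to $\cL$, and it appeared only once. Indeed, $L(e,w)$ with $w$ hyperbolic appears only for the edge $e$. If $w$ is Seifert and is one of the $v_j$, then $L_w$ appears only in the lifting step. For any other Seifert $w$, it appears only in Case 1, for the unique edge joining $w$ to the path $v_0\cdots v_k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:closed}}\label{sec:proof}
Let $G'$ and the quasi-trees $(Q_i,o_i)$ be as in Proposition~\ref{prop:balls}. Let $\xi$ be a constant for both systems of Lemma~\ref{lem:lines}, and put $K=K(3\xi)$. Proposition~\ref{prop:criterion} turns these systems into two more quasi-trees $(Q_1',o_1')$ and $(Q_2',o_2')$. Since $t\le K+[t]_K$ and $\#\cL\le2n+1$, Proposition~\ref{prop:distance} gives, for $g\in G'$,
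\begin{align*}
d(o,go)&\lesssim n(o,go)+\sum_{L\in\LL_1\cup\LL_2}[d_L(o,go)]_K\\
&\lesssim 1+\sum_i d_{Q_i}(o_i,go_i)+d_{Q_1'}(o_1',go_1')+d_{Q_2'}(o_2',go_2').
\end{align*}
The group $G'$ acts geometrically on $X$, so $|g|\lesssim1+d(o,go)$ by the \v Svarc--Milnor lemma. Thus $G'$ has (QT$_0$). \qed

\section{Applications: Property (QT) of 3-manifold groups}\label{sec:applications}
It remains to treat boundaries and connected sums.

\begin{prop}\label{prop:boundary}
Let $M$ be a compact, connected, orientable, irreducible 3-manifold with nonempty incompressible boundary. Then $\pi_1(M)$ virtually has \textup{(QT$_0$)}.
\end{prop}

\begin{proof}
The double $N$ of $M$ is closed, orientable and irreducible, and it retracts onto $M$ by folding. If $N$ is modelled neither on Nil nor on Sol, apply Theorem~\ref{thm:closed} and Lemma~\ref{lem:closure}.

Otherwise $N$ is aspherical and $\pi_1(N)$ is virtually polycyclic, so the same holds for the retract $M$. As $M$ has boundary, it is homotopy equivalent to a $2$-complex. Hence $\pi_1(M)$ has cohomological dimension, and therefore Hirsch length, at most $2$. It is thus virtually abelian, and Lemma~\ref{lem:closure} applies.
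\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $M_1,\dots,M_k$ are the summands of $M$, then $\pi_1(M)$ is the free product of the groups $\pi_1(M_i)$ and finitely many copies of $\Z$.

Assume (2). Each $\pi_1(M_i)$ virtually has (QT$_0$), by Theorem~\ref{thm:closed} if $M_i$ is closed and by Proposition~\ref{prop:boundary} otherwise. So $\pi_1(M)$ has property (QT) by Lemma~\ref{lem:closure}.

Now suppose that (2) fails. If some summand is modelled on Nil, then $\pi_1(M)$ contains the integer Heisenberg group $\langle a,b\rangle$. There $[a,b]^{m^2}=[a^m,b^m]$ has word length $\lesssim m$. If some summand is modelled on Sol, then $\pi_1(M)$ contains $\Z^2\rtimes_A\Z$ for a hyperbolic matrix $A\in SL_2(\Z)$. For a fixed nonzero $z\in\Z^2$, the element $\tr(A^m)z=A^mz+A^{-m}z$ has word length $\lesssim m$, while $|\tr(A^m)|$ grows exponentially. In both cases $\pi_1(M)$ has a distorted infinite cyclic subgroup, so (1) fails by Lemma~\ref{lem:undistorted}.
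\end{proof}

\end{document}
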